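\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\title[Legendrian self-shrinkers in a half-space]{A short proof of the rigidity of Legendrian self-shrinkers in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\p{\partial}
\def\n{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chang, Qiu and Zhang proved that a complete properly immersed Legendrian self-shrinker in
$\mathbb R^{2n+1}$ is a Legendrian $n$-plane as soon as its Legendrian angle is bounded on
one side. We give a short proof of this theorem. After a projection to $\mathbb C^n$, one
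integration by parts shows that the angle is constant, and a comparison of length with
distance shows that the geodesics from one point are straight lines. The proof needs no
strong maximum principle, volume growth estimate, real analyticity or curvature
computation.
\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow keeps a Lagrangian submanifold of a K\"ahler--Einstein manifold
Lagrangian, but it destroys the Legendrian condition in a Sasakian manifold. Smoczyk
\cite{S03} repaired this by adding a term in the Reeb direction. His \emph{Legendrian mean
curvature flow} has velocity $H-2\theta\xi$, where $H$ is the mean curvature vector, $\xi$
the Reeb field and $\theta$ a real-valued Legendrian angle.

In the contact Euclidean space $\mathbb R^{2n+1}=\mathbb C^n\times\mathbb R$, with
coordinates $(w,z)$, this flow is compatible with the dilations
$(w,z)\mapsto(\lambda w,\lambda^2z)$. Let $X$ be their generator. Following \cite{CQZ25},
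we call a Legendrian immersion $F:\Sigma^n\to\mathbb R^{2n+1}$ a \emph{Legendrian
self-shrinker} when
\begin{equation}\label{eqn-shrinker}
H-2\theta\,\xi=-\frac12X^{\perp}.
\end{equation}
As in that paper, $\Sigma^n$ is connected and has no boundary, and $\theta$ is
single-valued. The aim of this note is to give an elementary proof of the main theorem of
Chang, Qiu and Zhang \cite[Theorem A]{CQZ25}.

\begin{thmA}
Suppose that a Legendrian self-shrinker $F:\Sigma^n\to\mathbb R^{2n+1}$ is complete and
properly immersed, and that $\inf\theta>-\infty$ or $\sup\theta<+\infty$. Then $\theta$ is
constant and
\begin{equation*}
F(\Sigma^n)=\mathcal P\times\{4\theta\}
\end{equation*}
for a Lagrangian linear subspace $\mathcal P\subset\mathbb C^n$.
\end{thmA}

Equation \eqref{eqn-shrinker} forces $z=4\theta$, which gives the following consequence,
also from \cite{CQZ25}.

\begin{corB}
The planes of Theorem A are the only complete properly immersed Legendrian self-shrinkers
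on which $z$ is bounded on one side. In particular, no Legendrian self-shrinker is compact.
\end{corB}

Theorem A and its Lagrangian predecessors have been approached in two ways. Both rest on
the fact that the angle is harmonic for the Laplacian with Gaussian weight $e^{-f}$; in the
present normalisation $f=\frac1{16}|w|^2$.

The first way is pointwise. Chau, Chen and Yuan \cite{CCY12} treated entire Lagrangian
graphs with a barrier. Li, Xu and Yuan \cite{LXY17} used the barrier $\e f$ on proper
Lagrangian self-shrinkers of zero Maslov class. They let $\e\to0$ to locate a minimum of
the angle, apply the strong maximum principle, and obtain flatness from Euler's theorem on
homogeneous functions and real analyticity. The proof of Theorem A in \cite{CQZ25} also
locates a minimum and applies the strong maximum principle. It then identifies the plane by
means of Tashiro's theorem \cite{Tas65}, the Gauss equation, and the curvature and
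geodesics of the Heisenberg group. These two papers are the closest to the present one.

The second way is by integration; see Neves \cite[Section 3.2]{Nev11}, Ding and Xin
\cite{DX14}, and \cite[Proposition 5.5 and Remark 5.9]{CQZ25}. These arguments need a
global bound on the volume, which is either assumed or deduced from the properness of $f$,
as in \cite{CZ13}. Under the hypotheses of Theorem A the function $f$ is not known in
advance to be proper.

Our proof puts the barrier of the first method inside the test function of the second, and
then needs neither the strong maximum principle nor a global volume bound. It has three
ingredients. First, the contact form enters the metric quadratically, so it does not affect
the first variation of volume of a Legendrian immersion. This moves the whole problem to
flat $\mathbb C^n$, without computing a connection. Secondly, if $\theta$ is bounded below,
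then $(a-\theta-\e f)_+$ has compact support. Testing the equation of $\theta+\e f$ with
the square of this function bounds a Dirichlet integral by $\e$ times an integral over a
\emph{fixed compact set}. Hence $\theta$ is constant. Thirdly, the position vector is then
tangent, so a geodesic leaving the origin reaches distance $t$ after length $t$, and must
be straight.

Several of the ideas are borrowed. The perturbation by $\e f$ is that of \cite{LXY17} and
\cite{CQZ25}, and goes back to Khas'minskii's test for parabolicity; see \cite{Gri99}, and
\cite{PR14} for potential theory on self-shrinkers. Truncations are the usual test
functions for equations in divergence form \cite[Section 8.1]{GT01}. Lemma \ref{lem-H} is a
known property of horizontal immersions \cite{Rec85}, recorded for $\mathbb R^{2n+1}$ in
\cite[Section 2.1]{CQZ26}. Lemma \ref{lem-div} combines known identities for $f$
\cite{CM12} and for the angle \cite{CCY12,DX14,CQZ25}, and the flatness of a smooth cone is
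folklore. What this note contributes is the shorter route through these facts, in
particular the estimate \eqref{eqn-key}. Everything is proved below from the first
variation formula, the divergence theorem, Fatou's lemma and the Hopf--Rinow theorem.

Section \ref{sec-prelim} sets up the projection to $\mathbb C^n$, Section \ref{sec-id}
derives the one differential identity that we need, and Section \ref{sec-rigid} proves
Theorem A and Corollary B.

\section{Preliminaries}\label{sec-prelim}

\subsection{The contact Euclidean space}

Write $w=x+\sqrt{-1}\,y$. Let $J$ be multiplication by $\sqrt{-1}$, and let a dot denote
the real Euclidean inner product of $\mathbb C^n$. Thus $Ju\cdot v$ is the symplectic form
$\sum_jdx_j\wedge dy_j$ evaluated on $(u,v)$, and $Jv\cdot v=0$. In this notation the
contact form, the Reeb field, the metric and the dilation field of \cite{CQZ25} are
\begin{equation*}
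\eta=\frac12dz+\frac14Jw\cdot dw,\qquad \xi=2\frac{\p}{\p z},\qquad
\overline g=\frac14|dw|^2+\eta\otimes\eta,\qquad X=(w,2z).
\end{equation*}
We denote $\overline g$ also by $\la\cdot,\cdot\ra$. For the linear map $\pi(w,z):=w/2$ we
have
\begin{equation}\label{eqn-metric}
\la U,V\ra=\pi_*U\cdot\pi_*V+\eta(U)\,\eta(V),
\end{equation}
and
\begin{equation}\label{eqn-fields}
\pi_*\xi=0,\qquad \eta(\xi)=1,\qquad \pi_*X=\frac w2,\qquad \eta(X)=z .
\end{equation}

\subsection{Legendrian immersions and their projections}

Let $F:\Sigma^n\to\mathbb R^{2n+1}$ be a Legendrian immersion, and put
$Y:=\pi\circ F:\Sigma^n\to\mathbb C^n$. The condition $F^*\eta=0$ says that
\begin{equation}\label{eqn-leg}
dz=-2\,JY\cdot dY\qquad\text{on }\Sigma^n .
\end{equation}
By \eqref{eqn-metric}, $Y$ is an immersion which induces the same metric as $F$. The
symbols $\n$, $\Div$ and $d\mu$ refer to this metric. The exterior derivative of
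\eqref{eqn-leg} gives $JY_*u\cdot Y_*v=0$ for all tangent vectors $u,v$. So $Y$ is
Lagrangian: $J$ interchanges its tangent and normal spaces.

Let $H_0$ be the mean curvature vector of $Y$. The superscripts $T$ and $\perp$ denote
tangent and normal parts, taken along $F$ for vectors of $\mathbb R^{2n+1}$ and along $Y$
for vectors of $\mathbb C^n$.

\begin{lem}\label{lem-H}
For every Legendrian immersion, $\eta(H)=0$ and $\pi_*H=H_0$.
\end{lem}

\begin{proof}
Let $V$ be a compactly supported vector field along $F$, and let $F_t:=F+tV$. By
\eqref{eqn-metric}, the metrics induced by $F_t$ and by $\pi\circ F_t=Y+t\,\pi_*V$ differ
by $F_t^*\eta\otimes F_t^*\eta$. This is $O(t^2)$, because $F^*\eta=0$. The two first
variations of volume therefore agree:
\begin{equation*}
\int_{\Sigma^n}\la H,V\ra\,d\mu=\int_{\Sigma^n}H_0\cdot\pi_*V\,d\mu .
\end{equation*}
As $V$ is arbitrary, $\pi_*H\cdot\pi_*V+\eta(H)\eta(V)=H_0\cdot\pi_*V$ at each point and
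for each vector $V$. The choice $V=\xi$ gives $\eta(H)=0$. Then $\pi_*H=H_0$, since $\pi_*$
is onto.
\end{proof}

\section{The self-shrinker equation and the basic identity}\label{sec-id}

From now on $F$ satisfies \eqref{eqn-shrinker}. We shall use no other property of the
function $\theta$.

\begin{lem}\label{lem-split}
We have $z=4\theta$ and $H_0=-\frac12Y^{\perp}$.
\end{lem}

\begin{proof}
For a tangent vector $v$, \eqref{eqn-metric} and \eqref{eqn-fields} give
$\la X,F_*v\ra=Y\cdot Y_*v$. Hence $\pi_*(X^T)=Y^T$, while $\eta(X^T)=0$ because $F$ is
Legendrian. By \eqref{eqn-fields} it follows that $\eta(X^\perp)=z$ and
$\pi_*(X^\perp)=Y^\perp$. Now apply $\eta$ and $\pi_*$ to \eqref{eqn-shrinker} and use
Lemma \ref{lem-H}.
\end{proof}

Put $f:=\frac14|Y|^2=\frac1{16}|w|^2$. From this definition, and from \eqref{eqn-leg} with
$z=4\theta$,
\begin{equation}\label{eqn-grad}
\n f=\frac12Y^T,\qquad \n\theta=-\frac12(JY)^T .
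\end{equation}

\begin{lem}\label{lem-div}
For real constants $\sigma$ and $\e$, the function $\psi:=\sigma\theta+\e f$ satisfies
\begin{equation}\label{eqn-div}
\Div\bigl(e^{-f}\n\psi\bigr)=\e\Bigl(\frac n2-f\Bigr)e^{-f}.
\end{equation}
\end{lem}

\begin{proof}
Let $A:=\frac12(\e I-\sigma J)$. Then $Av\cdot v=\frac\e2|v|^2$ for all $v\in\mathbb C^n$,
and $\n\psi=(AY)^T$ by \eqref{eqn-grad}. If $e_1,\dots,e_n\in\mathbb C^n$ is an orthonormal
basis of the tangent space of $Y$, then
\begin{equation*}
\Div\n\psi=\sum_jAe_j\cdot e_j+AY\cdot H_0=\frac{n\e}2-\frac12AY\cdot Y^{\perp}.
\end{equation*}
Subtracting $\n f\cdot\n\psi=\frac12AY\cdot Y^T$ leaves
$\frac{n\e}2-\frac12AY\cdot Y=\e\bigl(\frac n2-f\bigr)$.
\end{proof}

\section{Rigidity in a half-space}\label{sec-rigid}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: the angle is constant.} Choose $\sigma\in\{1,-1\}$ so that $\sigma\theta$ is
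bounded below, and fix $a\in\mathbb R$. For $\e>0$ put
\begin{equation*}
\psi:=\sigma\theta+\e f,\qquad h:=(a-\psi)_+,\qquad
K:=\Bigl\{\sigma\theta\leq a,\ f\leq\frac n2\Bigr\}.
\end{equation*}
On each of the closed sets $\{\psi\leq a\}$ and $K$, both $z=4\theta$ and $|w|^2=16f$ are
bounded. Since $F$ is proper, these sets are compact. Thus $h^2$ is a $C^1$ function with
compact support, and $\n(h^2)=-2h\n\psi$. Multiply \eqref{eqn-div} by $h^2$ and integrate
by parts:
\begin{equation}\label{eqn-key}
2\int_{\Sigma^n}h\,|\n\psi|^2e^{-f}d\mu
=\e\int_{\Sigma^n}h^2\Bigl(\frac n2-f\Bigr)e^{-f}d\mu
\leq\frac{n\e}2\int_K(a-\sigma\theta)^2d\mu .
\end{equation}
The inequality holds because the middle integrand can be positive only on $K$, where
$h\leq a-\sigma\theta$. The last integral is finite and does not depend on $\e$. As
$\e\to0$, Fatou's lemma yields
\begin{equation*}
\int_{\Sigma^n}(a-\sigma\theta)_+\,|\n\theta|^2e^{-f}d\mu=0 .
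\end{equation*}
Since $a$ is arbitrary, $\n\theta\equiv0$, and $\theta$ is constant.

\smallskip
\emph{Step 2: the image is a plane.} By \eqref{eqn-grad}, $JY$ is now normal, so $Y$ is
tangent at every point. As $z$ is constant and $F$ is proper, $f$ attains its minimum at
some point $p$. There $Y=Y^T=2\n f=0$.

Let $v\in T_p\Sigma^n$ and $c(t):=Y(\exp_ptv)$, which is defined for all $t$ by
completeness. Being the image of a geodesic, $c$ has constant speed $|v|$ and normal
acceleration. Since the vector $c(t)$ is tangent,
\begin{equation*}
\bigl(|c|^2\bigr)''=2|c'|^2+2\,c\cdot c''=2|v|^2 .
\end{equation*}
Together with $c(0)=0$ this gives $|c(t)|^2=t^2|v|^2$. So $c|_{[0,1]}$ has length $|v|$ and
joins two points of $\mathbb C^n$ at distance $|v|$. It is therefore a straight segment,
and $c(1)=c'(0)$, that is,
\begin{equation*}
Y(\exp_pv)=Y_*v\qquad\text{for all }v\in T_p\Sigma^n .
\end{equation*}
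By the Hopf--Rinow theorem $\exp_p$ is onto. Hence $Y(\Sigma^n)$ is the Lagrangian linear
subspace $\mathcal P:=Y_*(T_p\Sigma^n)$, and $F=(2Y,4\theta)$ has image
$\mathcal P\times\{4\theta\}$.
\end{proof}

\begin{proof}[Proof of Corollary B]
By Lemma \ref{lem-split}, a one-sided bound on $z$ is a one-sided bound on $\theta$, so
Theorem A applies. A compact self-shrinker would be complete and proper with $z$ bounded,
and its image would be a plane, which is not compact.
\end{proof}

\begin{rem}
The identity $Y\circ\exp_p=Y_*$ shows also that $F$ is injective. Thus $F$ is an embedding
of $\Sigma^n$ onto the plane.
\end{rem}

\begin{rem}
The bound on the angle served only to make the sets $\{\psi\leq a\}$ and $K$ compact. They
remain compact if $\sigma\theta+\e f$ is merely bounded below for every $\e>0$. Indeed, on
$\{\psi\leq a\}$ a lower bound for $\psi-\frac\e2f$ bounds $f$, and then $\theta$; and $K$
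is a closed subset of $\{\sigma\theta+f\leq a+\frac n2\}$. So the same proof applies when
$\sigma z\geq-o(|w|^2)-C$. Some restriction on the height is necessary in every dimension,
as the helicoidal cylinders of \cite[Example 5.7]{CQZ25} show.
\end{rem}

\end{document}
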